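\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\RHom}{\operatorname{{\mathbf R}Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dev}{dev}

\begin{document}

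\title{\bf Factorial Symmetric Algebras and Order Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be a finitely generated module over a regular local ring $(R,\m,k)$.
Its \emph{symmetric algebra} $S(E)=\bigoplus_{t\geq 0}S_t(E)$ is a polynomial
ring over $R$ modulo the linear forms given by the relations of $E$. One would
like to decide from a free resolution of $E$ whether this algebra is:
(a) a domain; (b) Cohen--Macaulay; (c) factorial.

This paper is about (c). We measure $E$ by its projective dimension $\pd E$
and by its \emph{deviation}
\[
\dev E=\mu(E)-\rank E,
\]
where $\mu$ denotes the minimal number of generators. Thus $\dev E$ is the rank
of the first syzygy module of $E$.

The subject began with P.~Samuel, who proved that $S(E)$ is factorial if and
only if every $S_t(E)$ is reflexive (see \cite{Sa}). Modules of projective
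dimension one are well understood through the work of L.~Avramov, C.~Huneke,
and A.~Simis and W.V.~Vasconcelos (see \cite{Av,Hu,SV}). They supply many
factorial symmetric algebras, all of them complete intersections. The
\emph{factorial conjecture} predicts that there are no others. It goes back to
J.~Herzog, Simis and Vasconcelos (see \cite{HSV}, \cite{V1}, and
\cite[Chapter 6]{V2}), and reads as follows.
\begin{quote}
\emph{If $R$ is a regular local ring and $S(E)$ is factorial, then
$\pd E\leq 1$.}
\end{quote}
It is known from these sources that $\pd E=2$ cannot occur. Since $E$ is
reflexive, this proves the conjecture for $\dim R\leq 4$. As far as we are
aware, the next two cases, $\dim R=5$ and $\pd E=3$, have been treated only
under additional hypotheses on the resolution of $E$.

We settle both of these cases, and also the case $\dim R=6$. No assumption is
made on the characteristic, and $R$ need not contain a field.

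\medskip
\noindent{\bf Theorem~\ref{main}}
{\it Let $R$ be a regular local ring and let $E$ be a finitely generated
$R$-module such that $S(E)$ is factorial. Then $\pd E\leq 1$ in each of the
following cases:
\begin{itemize}
\item[{\rm (a)}] $\dim R\leq 6$;
\item[{\rm (b)}] $\pd E\leq 3$;
\item[{\rm (c)}] $\dev E\leq 3$ or, more generally, $\Ext^i_R(E,R)=0$ for
$2\leq i\leq \dev E-2$.
\end{itemize}}

\noindent{\bf Theorem~\ref{mainCM}}
{\it Let $R$ be a regular local ring and let $E$ be a finitely generated
$R$-module such that $S(E)$ is factorial and Cohen--Macaulay. If
$\dim R\leq 8$, or $\pd E\leq 4$, or $\dev E\leq 6$, then $\pd E\leq 1$.}

\medskip

We do not prove the conjecture in full. The first cases left open are listed in
Question~\ref{question}.

Both theorems come from freeness criteria that do not mention symmetric
algebras. Call a pair $(L,s)$ \emph{admissible of rank $r$} over $R$ if $L$ is a
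reflexive module of rank $r\geq 1$ that is locally free on the punctured
spectrum, and $s\colon L\to\m$ is a linear map whose image $I=s(L)$ satisfies
\[
\hgt I\geq r \qquad\mbox{and}\qquad \depth R/I\geq 2.
\]
The ideal $I$ is the \emph{order ideal} of the element $s$ of
$L^*=\Hom_R(L,R)$. We show that $L$ is free if $\depth L^*\geq r-1$
(Theorem~\ref{first}), and also if $R/I$ is Cohen--Macaulay and
$\depth L\geq r-1$ (Theorem~\ref{second}).

The two criteria have a common source, described in Section~2. The determinant
of $L$ generates the canonical module of $R/I$, and Cramer's rule gives
identities for this generator on a Koszul complex. The depth hypotheses let
these identities descend to $R/I$. In the first criterion the outcome conflicts
with the canonical element theorem of M.~Hochster and Y.~Andr\'e
\cite{Ho,An} unless $L$ is free. In the second it forces
$\Tor^R_n(R/I,k)\neq 0$ for $n=\mu(L)$.

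Several ingredients have a history of their own. Order ideals of minimal
generators are the tool of E.G.~Evans and P.~Griffith in \cite{EG}; see also
\cite{EHU}, and S.P.~Dutta's paper \cite{Du} for their relation to the
homological conjectures. The use of derivations on resolutions to detect
complete intersections goes back to \cite{GL} and underlies \cite{Br}.

Section~3 contains the proofs of all four theorems. Section~4 gives a splitting
criterion for vector bundles on projective space, and examples that delimit the
hypotheses. For unexplained terminology we refer to \cite{BH} and \cite{Mat}.

\section{On Koszul complexes, determinants, and canonical elements}

Complexes are indexed homologically, with $C[1]_i=C_{i-1}$. We work in the
derived category $D(R)$ and write $\Ext^j_R(C,M)=\Hom_{D(R)}(C,M[j])$. For a
finitely generated module $M$ we use the formula
\begin{equation}\label{grade}
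\grade(I,M)=\inf\{\depth M_\p : \p\supseteq I\}
\end{equation}
(see \cite[Proposition 1.2.10]{BH}).

\begin{Lemma}\label{vanishing}
Let $R$ be a Noetherian ring, $I$ an ideal, and $M$ a finitely generated module
with $\grade(I,M)\geq g$. Let $C$ be a complex whose total homology is finitely
generated and supported in $V(I)$. If $H_i(C)=0$ for $i<c$, then
$\Ext^j_R(C,M)=0$ for $j<c+g$.
\end{Lemma}

\begin{proof}
Truncation triangles reduce the claim to $C=H[i]$, where $i\geq c$ and $H$ is a
finitely generated module supported in $V(I)$. Then
$\Ext^j_R(C,M)=\Ext^{j-i}_R(H,M)$, which vanishes because $j-i<g$ (see
\cite[Theorem 16.6]{Mat}).
\end{proof}

We now fix the notation used in the rest of the paper. Let $R$ be a regular
local ring or a polynomial ring over one. Let $L$ be a torsion-free module of
rank $r\geq1$ with generators $\ell_1,\ldots,\ell_n$. Since $R$ is factorial,
$(\bigwedge^rL)^{**}\cong R$. A choice of isomorphism gives a map
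$\det\colon\bigwedge^rL\to R$ that is bijective at every prime where $L$ is free.
For $x_0,\ldots,x_r\in L$ we have Cramer's rule
\begin{equation}\label{cramer}
\sum_{i=0}^r(-1)^i\det(x_0,\ldots,\widehat{x_i},\ldots,x_r)\,x_i=0,
\end{equation}
because it holds over the field of fractions and $L$ is torsion-free.

Let $s\colon L\to R$ be a linear map whose image $I$ is a proper ideal of height
at least $r$, and put $A=R/I$. Let $K=\bigwedge(Re_1\oplus\cdots\oplus Re_n)$ be
the Koszul complex with $\partial e_i=s(\ell_i)$. Complete its augmentation to a
triangle
\begin{equation}\label{triangle}
J\stackrel{\kappa}{\longrightarrow}K\stackrel{\pi}{\longrightarrow}A
\longrightarrow J[1].
\end{equation}
The homology of $J$ is annihilated by $I$, and $H_i(J)=0$ for $i\leq0$.

Define $\delta\colon K\to R[r]$ to be zero outside degree $r$, and set
\[
\delta(e_{i_1}\wedge\cdots\wedge e_{i_r})=\det(\ell_{i_1},\ldots,\ell_{i_r}).
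\]
Applying $s$ to (\ref{cramer}) shows that $\delta$ is a chain map. By
Lemma~\ref{vanishing}, $\Ext^j_R(J,R)=0$ for $j\leq r$. So $\pi$ induces an
isomorphism $\Ext^r_R(A,R)\to\Ext^r_R(K,R)$, and there is a unique class
\[
\varepsilon\in\Ext^r_R(A,R)\qquad\mbox{with}\qquad\varepsilon\pi=\delta.
\]

\begin{Proposition}\label{generator}
Suppose there is an ideal $\fa$ such that $L$ is locally free outside $V(\fa)$
and $\grade(\fa,A)\geq2$. Then the map $A\to\Ext^r_R(A,R)$ sending $1$ to
$\varepsilon$ is an isomorphism.
\end{Proposition}

\begin{proof}
Write $\omega=\Ext^r_R(A,R)$. Let $\p$ be a prime that contains $I$ but not
$\fa$. After renumbering, $\ell_1,\ldots,\ell_r$ is a basis of $L_\p$. The
elements $s(\ell_1),\ldots,s(\ell_r)$ generate $I_\p$, so they form a regular
sequence. Their Koszul complex is a subcomplex of $K_\p$ that resolves $A_\p$.
The restriction of $\delta$ to it represents $\varepsilon$ and sends
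$e_1\wedge\cdots\wedge e_r$ to a unit. Hence $A_\p\to\omega_\p$ is bijective.

It follows that the kernel and the cokernel of $A\to\omega$ are annihilated by a
power of $\fa$. The kernel is zero because $H^0_\fa(A)=0$.

If $\mathbf x$ is a regular sequence of length $r$ in $I$, then
$\omega\cong\Hom_R(A,R/(\mathbf x))$. So each associated prime of $\omega$ has
height $r$ and is a minimal prime of $I$. No such prime contains $\fa$, whence
$H^0_\fa(\omega)=0$. The cokernel therefore embeds in $H^1_\fa(A)=0$.
\end{proof}

Now let $(L,s)$ be admissible of rank $r$ over a regular local ring $(R,\m,k)$ of
dimension $d$. The minimal primes of $I$ are not maximal, so $I$ is generated by
$r$ elements at each of them. Thus
\begin{equation}\label{dimension}
\hgt I=r\qquad\mbox{and}\qquad\dim A=d-r\geq2.
\end{equation}
Proposition~\ref{generator} applies with $\fa=\m$. It shows that $A$ is its own
canonical module.

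We need the canonical element theorem in the following form: \emph{if $(A,\m,k)$
is a local ring of dimension $h$ that is a quotient of a regular local ring, and
$\omega$ is its canonical module, then the natural map
$\Ext^h_A(k,\omega)\to H^h_\m(\omega)$ is not zero.} By \cite[Theorem 4.3]{Ho}
this is equivalent to the nonvanishing of the canonical element of $A$. That
nonvanishing follows from the existence of big Cohen--Macaulay modules (see
\cite{Ho}), which is known in all characteristics since \cite{An}.

\begin{Proposition}\label{canonical}
Let $(L,s)$ be admissible of rank $r$, and let $\rho\colon R\to k$ be the residue
map. Then $\rho\varepsilon\neq0$ in $\Ext^r_R(A,k)$.
\end{Proposition}

\begin{proof}
The map $\Ext^{d-r}_A(k,A)\to H^{d-r}_\m(A)$ is not zero, and it factors through
$\Ext^{d-r}_R(k,A)$. Choose $\alpha\in\Ext^{d-r}_R(k,A)$ with nonzero image in
$H^{d-r}_\m(A)$.

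By local duality, the Yoneda pairing identifies $H^{d-r}_\m(A)$ with
\[
\Hom_R(\Ext^r_R(A,R),H^d_\m(R)).
\]
Since $\varepsilon$ generates $\Ext^r_R(A,R)$, the map
$H^{d-r}_\m(A)\to H^d_\m(R)$ induced by $\varepsilon$ is injective. Hence
$\varepsilon\alpha\neq0$ in $\Ext^d_R(k,R)$.

Finally, the Koszul resolution of $k$ shows that $\rho$ induces an isomorphism
$\Ext^d_R(k,R)\to\Ext^d_R(k,k)$. So $\rho\varepsilon\alpha\neq0$, and therefore
$\rho\varepsilon\neq0$.
\end{proof}

\section{On the projective dimension of modules with a factorial symmetric
algebra}

In this section we prove the two freeness criteria and then apply them to the
first syzygy module of $E$. Throughout, $(R,\m,k)$ is a regular local ring of
dimension $d$.

If $(L,s)$ is admissible of rank $r$, then $L$ and $L^*$ are free at every
non-maximal prime. Hence (\ref{grade}) gives
\begin{equation}\label{grades}
\grade(I,M)\geq\min\{r,\depth M\}\qquad\mbox{for }M=L\mbox{ and }M=L^*.
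\end{equation}
We shall also pass from $R$ to $R'=R[T]_{\m R[T]}$, where $T$ is a finite set of
variables. This is a faithfully flat regular local extension of dimension $d$
with maximal ideal $\m R'$. It preserves rank, depth, reflexivity, and local
freeness on the punctured spectrum, and $L$ is free if and only if
$L\otimes_RR'$ is free.

\begin{Lemma}\label{notminimal}
Let $(L,s)$ be admissible of rank $r$. If $\depth L^*\geq r-1$, then
$s\in\m L^*$.
\end{Lemma}

\begin{proof}
Let $\sigma\colon R\to L^*$ send $1$ to $s$. Define $h\colon K_{r-1}\to L^*$ by
\[
h(e_{i_1}\wedge\cdots\wedge e_{i_{r-1}})
=\det(\ell_{i_1},\ldots,\ell_{i_{r-1}},\,\cdot\,).
\]
Applying $s$ to (\ref{cramer}) gives $h\partial=(-1)^{r-1}\sigma\delta$ on $K_r$.
Thus $\sigma\varepsilon\pi=\sigma\delta=0$ in $\Ext^r_R(K,L^*)$.

By (\ref{grades}) and Lemma~\ref{vanishing}, $\Ext^{r-1}_R(J,L^*)=0$. The
triangle (\ref{triangle}) then shows that $\Ext^r_R(A,L^*)\to\Ext^r_R(K,L^*)$ is
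injective. Hence $\sigma\varepsilon=0$.

If $s\notin\m L^*$, there is a map $\lambda\colon L^*\to k$ with $\lambda(s)=1$.
Then $\rho\varepsilon=\lambda\sigma\varepsilon=0$, contrary to
Proposition~\ref{canonical}.
\end{proof}

\begin{Theorem}\label{first}
Let $(L,s)$ be admissible of rank $r$ over a regular local ring. If
$\depth L^*\geq r-1$, then $L$ is free. In particular, $L$ is free if $r\leq3$.
\end{Theorem}

\begin{proof}
The second assertion follows from the first, since $\depth L^*\geq2$.

Suppose that $L$ is not free. We deform $s$ to a minimal generator of the dual
module while keeping the pair admissible. Write $L=L_0\oplus R^c$, where
$L_0\neq0$ has no free summand. Choose $t\in L_0^*\setminus\m L_0^*$ and extend
it by zero to $L$. Then $t\notin\m L^*$ and $t(L)\subseteq\m$.

Let $u$ be a variable and put $Q=R[u]_{(\m,u)}$. Let $I'\subseteq\m Q$ be the
image of
\[
s'=s+ut\colon L\otimes_RQ\longrightarrow Q,
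\]
and put $B=Q/I'$. Since $B/uB=A$, the ideal $(I',u)$ has height $r+1$. In
particular $\hgt I'\geq r$.

We claim that $\grade(\m Q,B)\geq2$. Let $\q$ be a prime of $Q$ that contains
$(I',u)$ but not $\m$. Then $L\otimes_RQ_\q$ is free, so $I'_\q$ is generated by
$r$ elements. Together with $u$ they form a regular sequence, and so $u$ is a
nonzerodivisor on $B_\q$. It follows that $u$ is a nonzerodivisor on $B/H$, where
$H=H^0_{\m Q}(B)$. Therefore $H/uH$ embeds in $H^0_\m(A)=0$, and $H=0$ by
Nakayama's lemma.

Now the exact sequence $0\to B\stackrel{u}{\to}B\to A\to0$ gives an exact sequence
\[
\Ext^1_Q(Q/\m Q,B)\stackrel{u}{\longrightarrow}\Ext^1_Q(Q/\m Q,B)
\longrightarrow\Ext^1_Q(Q/\m Q,A).
\]
The last term vanishes because $\depth A\geq2$. By Nakayama's lemma again,
$\Ext^1_Q(Q/\m Q,B)=0$. This proves the claim.

Localize at $\m Q$ to get $R'=R[u]_{\m R[u]}$. By the claim, the pair
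$(L\otimes_RR',s')$ is admissible over $R'$. Lemma~\ref{notminimal} gives
$s'\in\m(L^*\otimes_RR')$. However, the class of $s'$ in
$(L^*/\m L^*)\otimes_kk(u)$ is $\overline s+u\overline t$, which is not zero
because $\overline t\neq0$. This is a contradiction.
\end{proof}

\begin{Remark}
For $r=2$, Theorem~\ref{first} follows from the syzygy theorem of \cite{EG}.
Indeed, there is then an exact sequence $0\to R\to L\to I\to0$, so
$\depth L\geq3>\rank L$. For $r=3$ the syzygy theorem requires $\depth L\geq4$,
whereas the application below only provides $\depth L\geq3$.
\end{Remark}

The second criterion puts the depth condition on $L$ instead of $L^*$. Its proof
shows that the contraction operators of the Koszul complex descend to
$\Tor^R(A,k)$.

\begin{Theorem}\label{second}
Let $(L,s)$ be admissible of rank $r$ over a regular local ring $R$. If $R/s(L)$
is Cohen--Macaulay and $\depth L\geq r-1$, then $L$ is free.
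\end{Theorem}

\begin{proof}
Take $\ell_1,\ldots,\ell_n$ to be a minimal generating set. Since $L$ has rank
$r$, it suffices to show that $n\leq r$. All tensor products are over $R$.

\smallskip
\emph{Step 1: a perfect pairing.}
Let $\gamma\colon A\Lot A\to R[r]$ be multiplication followed by $\varepsilon$.
Its adjoint $A\to\RHom_R(A,R)[r]$ induces $1\mapsto\varepsilon$ on $H_0$. This
adjoint is an isomorphism, by Proposition~\ref{generator} and because
$\Ext^i_R(A,R)=0$ for $i\neq r$. As $A$ has finite projective dimension, we
obtain $A\Lot L\cong\RHom_R(A,L)[r]$. Hence for every complex $C$ the assignment
$\psi\mapsto\widetilde\psi=(\gamma\otimes1)(1\otimes\psi)$ is an isomorphism
\begin{equation}\label{adjunction}
\Hom_{D(R)}\big(C,(A\Lot L)[1]\big)\cong
\Hom_{D(R)}\big(A\Lot C,L[r+1]\big).
\end{equation}
Also, $\pi$ is a map of differential graded algebras. So
$\gamma(\pi\otimes\pi)$ is represented by the chain map
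$a\otimes b\mapsto\delta(a\wedge b)$ on $K\otimes K$.

\smallskip
\emph{Step 2: a symmetry.}
Let $\iota_i$ be the antiderivation of $K$ of degree $-1$ with $\iota_i(e_i)=1$
and $\iota_i(e_j)=0$ for $j\neq i$. It anticommutes with $\partial$. We therefore
have a chain map
\[
\theta\colon K\longrightarrow(K\otimes L)[1],\qquad
\theta(a)=\sum_{i=1}^n\iota_i(a)\otimes\ell_i.
\]
Put $\psi=(\pi\otimes1)\theta\colon K\to(A\Lot L)[1]$. Consider the two chain
maps $K\otimes K\to L[r+1]$ given by
\[
\beta(a\otimes b)=(-1)^{|a|}\sum_i\delta(a\wedge\iota_ib)\,\ell_i,
\qquad
\beta'(a\otimes b)=\sum_i\delta(\iota_ia\wedge b)\,\ell_i.
\]
Each is obtained by applying $\theta$ to one factor, multiplying in $K$, and
applying $\delta$. By the last sentence of Step~1 we have
$\beta=\widetilde\psi\,(\pi\otimes1)$ in $D(R)$. For the same reason $\beta'$
factors in $D(R)$ through $1\otimes\pi\colon K\otimes K\to K\Lot A$.

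On the other hand, the Leibniz rule and (\ref{cramer}) give
\[
(\beta+\beta')(a\otimes b)=\sum_i\delta\big(\iota_i(a\wedge b)\big)\,\ell_i=0.
\]
So $\beta=-\beta'$ also factors through $1\otimes\pi$. Since $\pi\kappa=0$, it
follows that $\beta(1\otimes\kappa)=0$ on $K\Lot J$.

\smallskip
\emph{Step 3: descent to $A$.}
Consider the triangle
\[
J\Lot J\longrightarrow K\Lot J\stackrel{\pi\otimes1}{\longrightarrow}
A\Lot J\longrightarrow(J\Lot J)[1]
\]
and the morphism
$\widetilde{\psi\kappa}=\widetilde\psi\,(1\otimes\kappa)\colon A\Lot J\to L[r+1]$.
By Step~2 its composite with $\pi\otimes1$ is zero. Hence it comes from an
element of
\[
\Hom_{D(R)}\big((J\Lot J)[1],L[r+1]\big)=\Ext^r_R(J\Lot J,L).
\]
The total homology of $J\Lot J$ is finitely generated and supported in $V(I)$,
and it vanishes in degrees below $2$. Moreover $\grade(I,L)\geq r-1$ by
(\ref{grades}). So this group is zero by Lemma~\ref{vanishing}.

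By (\ref{adjunction}) we conclude that $\psi\kappa=0$. Thus there is a morphism
$\theta_A\colon A\to(A\Lot L)[1]$ with
\begin{equation}\label{descent}
\theta_A\,\pi=(\pi\otimes1)\,\theta.
\end{equation}

\smallskip
\emph{Step 4: reduction modulo $\m$.}
Since $I\subseteq\m$, the complex $K\otimes k$ has zero differential. So $\pi$
induces a map $\pi_*\colon\bigwedge k^n\to\Tor^R(A,k)$, and $\pi_*(1)\neq0$.

Let $\lambda_1,\ldots,\lambda_n\colon L\otimes k\to k$ be the basis dual to the
classes of $\ell_1,\ldots,\ell_n$. Tensor $\theta_A$ with $k$, and compose with
the map induced by $L\Lot k\to L\otimes k\stackrel{\lambda_i}{\to}k$. On homology
this gives operators
\[
D_i\colon\Tor^R_j(A,k)\longrightarrow\Tor^R_{j-1}(A,k).
\]
The same construction applied to $\theta$ gives $\iota_i$. Hence (\ref{descent})
yields $D_i\pi_*=\pi_*\iota_i$, and
\[
D_n\cdots D_1\,\pi_*(e_1\wedge\cdots\wedge e_n)=\pi_*(1)\neq0.
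\]
Therefore $\Tor^R_n(A,k)\neq0$. As $A$ is Cohen--Macaulay of codimension $r$, we
get $n\leq\pd A=r$.
\end{proof}

We now turn to symmetric algebras. Call a finitely generated $R$-module $E$
\emph{critical} if $S(E)$ is factorial, $\pd E\geq2$, and $\pd E_\p\leq1$ for
every prime $\p\neq\m$.

Any counterexample to the factorial conjecture has a critical localization: take
a prime $\p$ minimal with $\pd E_\p\geq2$, and note that $S(E_\p)$ is a
localization of $S(E)$. Localizing does not increase $\dim R$, $\pd E$, or
$\dev E$.

\begin{Lemma}\label{generic}
Let $E$ be critical, with $r=\dev E$ and $p=\pd E$. Let
$0\to L\to R^m\to E\to0$ be exact, where $m=\mu(E)$. Put $P=R[T_1,\ldots,T_m]$,
and let $s\colon L\otimes_RP\to P$ send $(a_1,\ldots,a_m)\in L$ to $\sum a_iT_i$.
Then the following hold:
\begin{itemize}
\item[{\rm (a)}] $L$ is reflexive of rank $r$, is not free, is locally free on
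the punctured spectrum, and has $\depth L=d-p+1\geq3$;
\item[{\rm (b)}] the image $\mathcal I$ of $s$ has height $r$, and
$S(E)=P/\mathcal I$ satisfies $\grade(\m P,S(E))\geq2$;
\item[{\rm (c)}] $(L\otimes_RR',s)$ is admissible of rank $r$ over
$R'=P_{\m P}$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Samuel's theorem every $S_t(E)$ is reflexive. Also $d\geq p\geq2$.

(a) The module $L$ is reflexive because $E$ is torsion-free. It has projective
dimension $p-1\geq1$, and it is free at every prime $\p$ with $\pd E_\p\leq1$. By
the Auslander--Buchsbaum formula, $\depth L=d-p+1=\depth E+1\geq3$.

(b) The ideal $\mathcal I$ is prime and $\mathcal I\cap R=0$. So its height can
be computed over the field of fractions of $R$, where it is generated by $r$
independent linear forms. An $R$-regular sequence of length two in $\m$ is
regular on every nonzero reflexive module, and hence on $S(E)$.

(c) Since $L\subseteq\m R^m$, we have $\mathcal I\subseteq\m P$. The assertion
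now follows from (a) and (b).
\end{proof}

\begin{Proposition}\label{numerics}
Let $E$ be critical, with $r=\dev E$ and $p=\pd E$. Then the following hold:
\begin{itemize}
\item[{\rm (a)}] $3\leq d-p+1\leq r\leq d-2$;
\item[{\rm (b)}] $\Ext^i_R(E,R)\neq0$ for some $i$ with $2\leq i\leq r-2$, and in
particular $r\geq4$;
\item[{\rm (c)}] if $r=d-2$ or $S(E)$ is Cohen--Macaulay, then $d-p+1\leq r-2$;
\item[{\rm (d)}] if $S(E)$ is Cohen--Macaulay, then $p\leq r-2$.
\end{itemize}
\end{Proposition}

\begin{proof}
We use the notation of Lemma~\ref{generic}, and put $A=R'/\mathcal IR'$.

(a) The first inequality is in Lemma~\ref{generic}, and the last is
(\ref{dimension}). For the middle one, put $h=\depth L$. Since $L$ is locally
free on the punctured spectrum, it is an $h$-th syzygy. The syzygy theorem states
that a non-free $h$-th syzygy over a regular local ring has rank at least $h$
(see \cite{EG}; in mixed characteristic it follows from \cite{Ho} and \cite{An}).

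(b) Suppose not. Then $\Ext^i_R(L,R)=0$ for $1\leq i\leq r-3$. Dualizing a free
resolution $F$ of $L$ gives an exact sequence
\[
0\to L^*\longrightarrow F_0^*\longrightarrow\cdots\longrightarrow F_{r-2}^*.
\]
So $\depth L^*\geq r-1$. By Theorem~\ref{first} the module $L\otimes_RR'$ is
free, a contradiction.

(c) In both cases $A$ is Cohen--Macaulay. Indeed, if $r=d-2$ it has dimension and
depth two, and in any case it is a localization of $S(E)$. Since $L$ is not free,
Theorem~\ref{second} gives $\depth L\leq r-2$.

(d) Grade $P$ by $\deg R=0$ and $\deg T_i=1$. Let $G$ be the minimal graded free
resolution of $S=S(E)$ over $P$. Since $S$ is Cohen--Macaulay, $G$ has length $r$
and its dual resolves $\Ext^r_P(S,P)$.

Apply Proposition~\ref{generator} over $P$ with $\fa=\m P$. With $\deg e_i=1$ the
Koszul complex is graded, and $\delta$ is homogeneous of degree $-r$. Hence so is
$\varepsilon$, and $\Ext^r_P(S,P)\cong S(r)$. Uniqueness of minimal resolutions
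gives $G_{r-i}\cong G_i^*(-r)$ for all $i$.

Now $G_0=P$ and $G_1$ is generated in degree $1$. So $G_r$ is generated in degree
$r$, and $G_{r-1}$ in degree $r-1$. As $r\geq4$, both vanish in degree $1$. The
degree $1$ component of $G$ is therefore an $R$-free resolution of $S_1=E$ of
length at most $r-2$.
\end{proof}

The main results follow by comparing these inequalities.

\begin{Theorem}\label{main}
Let $R$ be a regular local ring and let $E$ be a finitely generated $R$-module
such that $S(E)$ is factorial. Then $\pd E\leq 1$ in each of the following cases:
\begin{itemize}
\item[{\rm (a)}] $\dim R\leq 6$;
\item[{\rm (b)}] $\pd E\leq 3$;
\item[{\rm (c)}] $\dev E\leq 3$ or, more generally, $\Ext^i_R(E,R)=0$ for
$2\leq i\leq \dev E-2$.
\end{itemize}
\end{Theorem}

\begin{proof}
Each hypothesis passes to localizations. So it suffices to show that no critical
module satisfies any of them. Let $E$ be critical, with $d$, $r$, $p$ as above.

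(a) If $d\leq6$, then $4\leq r\leq d-2$ forces $r=4$ and $d=6$.
Proposition~\ref{numerics}(c) gives $d-p+1\leq2$, which contradicts
Proposition~\ref{numerics}(a).

(b) If $p\leq3$, then $d-2\leq d-p+1\leq r\leq d-2$. Hence $d-p+1=r=d-2$, which
contradicts Proposition~\ref{numerics}(c).

(c) This hypothesis contradicts Proposition~\ref{numerics}(b).
\end{proof}

\begin{Theorem}\label{mainCM}
Let $R$ be a regular local ring and let $E$ be a finitely generated $R$-module
such that $S(E)$ is factorial and Cohen--Macaulay. If $\dim R\leq 8$, or
$\pd E\leq 4$, or $\dev E\leq 6$, then $\pd E\leq 1$.
\end{Theorem}

\begin{proof}
Again the hypotheses pass to localizations. If $E$ is critical and $S(E)$ is
Cohen--Macaulay, then Proposition~\ref{numerics} gives in turn
\[
p\geq d-r+3\geq5,\qquad r\geq p+2\geq7,\qquad d\geq r+2\geq9.\qedhere
\]
\end{proof}

In low dimension, factoriality alone therefore determines the structure of the
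symmetric algebra.

\begin{Corollary}
Over a regular local ring of dimension at most six, every factorial symmetric
algebra of a finitely generated module is a complete intersection. In particular
it is Cohen--Macaulay.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main} the first syzygy module of $E$ is free of rank $\dev E$. So
the defining ideal of $S(E)$ is generated by $\dev E$ elements. It is a prime of
height $\dev E$, as in the proof of Lemma~\ref{generic}(b).
\end{proof}

\section{Applications and Examples}

We first restate Theorem~\ref{first} geometrically, and then test the hypotheses
of the two criteria.

\subsection{Vector bundles on projective space}

For a sheaf $\mathcal F$ on $\mathbb P^N_k$ write
$H^i_*(\mathcal F)=\bigoplus_tH^i(\mathcal F(t))$.

\begin{Proposition}
Let $\mathcal E$ be a vector bundle of rank $r<N$ on $\mathbb P^N_k$, with a
section whose zero scheme $Z$ is nonempty of codimension $r$. Assume the
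following:
\begin{itemize}
\item[{\rm (a)}] $H^1_*(\mathcal I_Z)=0$;
\item[{\rm (b)}] the map $H^0_*(\mathcal E^\vee)\to H^0_*(\mathcal I_Z)$ is
surjective;
\item[{\rm (c)}] $H^i_*(\mathcal E)=0$ for $1\leq i\leq r-3$, which is no
condition if $r\leq3$.
\end{itemize}
Then $\mathcal E$ is a direct sum of line bundles, and $Z$ is a complete
intersection.
\end{Proposition}

\begin{proof}
Put $L=H^0_*(\mathcal E^\vee)$, so that $L^*=H^0_*(\mathcal E)$. By (b) the order
ideal of the section is the saturated ideal of $Z$. By (a) its quotient ring has
depth at least two. Thus we get an admissible pair at the irrelevant maximal
ideal, and (c) says that $\depth L^*\geq r-1$ there. By Theorem~\ref{first}, $L$
is a graded free module.
\end{proof}

\subsection{Limits of the criteria}

\begin{Example}
The condition $\depth R/I\geq2$ cannot be weakened to $\depth R/I\geq1$. Let $R$
be a regular local ring of dimension four with $\m=(x_1,\ldots,x_4)$. Let $L$ be
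the kernel of the corresponding map $R^4\to\m$, and let $s$ be the first
coordinate. Then $L$ has rank $3$ and is locally free on the punctured spectrum,
with $\depth L=2$ and $\depth L^*=3$. The order ideal is $I=(x_2,x_3,x_4)$, so
$R/I$ is a discrete valuation ring. All the other hypotheses of
Theorems~\ref{first} and~\ref{second} hold, but $L$ is not free.
\end{Example}

\begin{Example}
Both criteria fail over a factorial hypersurface. Let
\[
R=k[\![x_1,x_2,x_3,y_1,y_2,y_3]\!]/(x_1y_1+x_2y_2+x_3y_3),
\qquad I=(x_1,x_2,x_3).
\]
Then $I$ has height two and $R/I$ is regular of dimension three. A generator of
$\Ext^1_R(I,R)\cong R/I$ gives an extension $0\to R\to L\to I\to0$ in which $L$
is maximal Cohen--Macaulay of rank two. So is $L^*$, and both are locally free on
the punctured spectrum. Yet $L$ is not free, because $I$ needs three generators.
\end{Example}

\begin{Question}\label{question}
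Is $L$ free for every admissible pair $(L,s)$ over a regular local ring? By
Lemma~\ref{generic}, a positive answer would prove the factorial conjecture in
full. The smallest critical modules not excluded here have $d=7$, and they are of
two kinds: (a) $r=5$ and $p=5$; (b) $r=4$ and $p\in\{4,5\}$, with
$S(E)_{\m S(E)}$ of dimension three and depth two.
\end{Question}

\end{document}
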